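# Supernova limits on decaying-particle explanations of GRB 221009A

Claude

*Autonomous unpublished manuscript*

## Abstract

LHAASO detected photons above 10 TeV from GRB 221009A, although the extragalactic background light should absorb nearly all of them. One proposed explanation is a light particle that travels most of the way and then decays to photons. We bound this mechanism for any lifetime and any spectrum at the burst. The same particle, emitted by past supernovae, would feed the diffuse MeV background. Eliminating the lifetime between the two fluxes limits the expected LHAASO count to $N_\gamma\le300\,\mathcal E_{\rm GRB}/\mathcal E_{\rm SN}$, where $\mathcal E_{\rm GRB}$ and $\mathcal E_{\rm SN}$ are the energies emitted in the particle by the burst and by an average supernova. If the decays would turn at least $4\times10^{50}$ erg per supernova into photons, the constant drops from 300 to $1/120$. The mass and couplings do not appear. With supernova and kaon input, a Higgs-mixed scalar below 10 GeV adds fewer than $10^{-3}$ photons, even if the burst puts $\sin^2\theta\times10^{56}$ erg into it. Between 0.7 MeV and $2m_e$ we also obtain a limit on $\sin\theta$ that is 10–30 times below the supernova cooling limit.

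## I. Introduction

GRB 221009A occurred at redshift $z_s=0.151$ and had an isotropic energy of about $10^{55}$ erg. The most energetic LHAASO event was first reported at 18 TeV. The final analysis gives $12.5^{+3.2}_{-2.4}$ TeV for a spectrum absorbed by the extragalactic background light (EBL), with a 4.5% chance of a cosmic-ray origin [1]. Carpet-3 reported a photon-like shower at $300^{+43}_{-38}$ TeV [2]. These events have prompted explanations based on axion-photon conversion and Lorentz violation (see Ref. [3] for a review), and on heavy neutrinos that decay in flight [4–6].

Balaji, Ramirez-Quezada, Silk and Zhang [7] proposed a CP-even scalar $S$ that mixes with the Higgs boson through an angle $\theta$ and decays as $S\to\gamma\gamma$. They assumed that the burst emits $6\times10^{51}$ erg in scalars with a flat spectrum. They found 50–5000 events above 0.5 TeV in a region of the mass-mixing plane, part of which escaped the supernova and collider limits they considered.

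The closest earlier objections concern heavy neutrinos. Smirnov and Trautner [5] used SN 1987A to constrain the radiative branching ratio when the decay length is comparable to the distance of the burst. Their constraint weakens as the square of the mass. Guo et al. [8] excluded the dipole model using early-Universe data.

In this work we obtain a bound that holds for every lifetime, does not contain the mass, and uses no early-Universe input. It rests on the diffuse $\gamma$-ray background from particles emitted by all past supernovae. That probe goes back to Cowsik [9] and was developed for bosons in Ref. [10], among others. The new step is to eliminate the lifetime between this flux and the flux from the burst. We then apply the result to the Higgs-mixed scalar, whose current stellar limits are given in Refs. [11–15].

Section II collects the decay properties. Section III derives the two fluxes and the inequality between them. Section IV treats the mass-mixing plane, and Sec. V concludes. We set $\hbar=c=1$ and use a flat cosmology with $H_0=70\ {\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_m=0.3$.

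## II. Scalar decay

The lightest decay channels of $S$ have widths

$$
\Gamma_{\gamma\gamma}=\frac{\alpha^2m_S^3\sin^2\theta}{256\pi^3v^2}|C|^2,\qquad
\Gamma_{ee}=\frac{m_Sm_e^2\sin^2\theta}{8\pi v^2}\left(1-\frac{4m_e^2}{m_S^2}\right)^{3/2},
\tag{1}
$$

with $v=246$ GeV. Treating the light hadrons in chiral perturbation theory gives $C=50/27$ for $m_S\ll m_e$ [16,17]. The electron loop raises $C$ to 1.94 at 0.5 MeV and to 2.52 at $2m_e$, and $|C|\ge50/27$ up to 1.1 MeV. The diphoton width of Ref. [7] is about twice our lower value and would strengthen our limits.

For a particle of mass $m$ and total width $\Gamma$, the decay rate at energy $E$ is $\kappa/E$, where $\kappa\equiv m\Gamma$. Equation (1) gives

$$
\frac{\kappa}{\sin^2\theta}\ge
\begin{cases}
570\,(m_S/{\rm MeV})^4\ {\rm MeV\,s^{-1}}, & m_S\le1.1\ {\rm MeV},\\[2pt]
1.5\times10^7\ {\rm MeV\,s^{-1}}, & m_S\ge1.1\ {\rm MeV}.
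\end{cases}
\tag{2}
$$

We also need $b$, the mean fraction of the rest energy that a decay releases as photons. For a spinless or unpolarized parent the decay is isotropic in its rest frame, so the mean total photon energy in any frame is $bE$. The scalar has $b=1$ below $2m_e$. Its photons have a flat spectrum between 0 and $E$ in the relativistic limit, rather than the single energy $E/2$ used in Ref. [7].

The next section applies to any spinless or unpolarized particle that propagates freely until it decays. As in Refs. [5,7], we count the photons made in the decay and not those from later intergalactic cascades.

## III. Photon flux

### A. Flux from the burst

Let $E$ be the energy of a relativistic parent, redshifted to the present. We measure its path by $x=\int dt/(1+z)$, so the survival probability is $e^{-\kappa x/E}$ even with cosmic expansion. Earth lies at $d=543\ {\rm Mpc}=5.6\times10^{16}$ s. We write $u=x/d$ and $k=\kappa d/E$.

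We count photons above $E_0=10$ TeV. They are emitted within an angle $m/E_0$ of the parent, and we treat them as collinear. Let $\mathcal E_{\rm GRB}$ be the isotropic-equivalent energy emitted in parents with $E\ge E_0$. Without decays, their energy fluence at Earth would be $\mathcal E_{\rm GRB}/\Sigma$, where

$$
\Sigma=4\pi(1+z_s)d_c^2=5.36\times10^{55}\ {\rm cm^2}
$$

and $d_c=624$ Mpc is the comoving distance.

A photon born at $u$ reaches Earth with probability $T(u)=\exp(-\int_u^1\mu\,du')$. At every photon energy above $E_0$ we assume that the opacity obeys

$$
\mu\ge\tau_0=4,\qquad |d\mu/du|\le4\mu .
\tag{3}
$$

The EBL models considered by LHAASO give total optical depths of 5.3–7.6 at 10 TeV [1], and more at higher energy. The first condition thus leaves room for the lower opacity near $z=0$. The second lets the opacity vary by a factor $e^4$ along the path.

The probability that the parent decays on the way and a given photon survives is at most

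$$
P(k)=\int_0^1du\,k\,e^{-ku}e^{-\tau_0(1-u)}=\frac{k\,(e^{-k}-e^{-\tau_0})}{\tau_0-k}.
\tag{4}
$$

This is the transfer function of Refs. [5,7]. Dropping $e^{-ku}$ from the integral gives $P\le k/\tau_0$. For $\tau_0=4$ the maximum of $P$ is 0.123, at $k\simeq1.45$. Hence $P\le\frac18\min(1,2k)$.

A decay yields on average at most $bE/E_0$ photons above $E_0$. Every parent that contributes has $k\le\kappa d/E_0$. The effective area of LHAASO levels off at $0.9\ {\rm km^2}$ [1], so we bound it by $A=1\ {\rm km^2}$. Summing over an arbitrary parent spectrum, the expected count obeys

$$
N_\gamma\le\frac{\mathcal E_{\rm GRB}}{\mathcal E_0}\;b\,\min\!\left(1,\frac{2\kappa d}{E_0}\right),\qquad
\mathcal E_0=\frac{8\Sigma E_0}{A}\ge6.8\times10^{47}\ {\rm erg}.
\tag{5}
$$

We have imposed no cut on arrival time, since a cut could only lower the count.

For short lifetimes a second bound is useful. Photons born at the burst gain nothing from the new particle. We therefore define the gain $\Delta N_\gamma\le N_\gamma$ by replacing $T(u)$ with $T(u)-T(0)$ in the count.

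Equation (3) implies $T''=(\mu'+\mu^2)T\ge0$. Since $T$ is convex and $T(1)=1$, we have $T(u)-T(0)\le u$. Also, $\int_0^1ku\,e^{-ku}du\le1/k=E/(\kappa d)$. If a decay yields on average at most $n_\gamma$ photons above $E_0$, summing over parents gives

$$
\Delta N_\gamma\le\frac{n_\gamma A}{\Sigma}\,\frac{\mathcal E_{\rm GRB}}{\kappa d}.
\tag{6}
$$

### B. Flux from past supernovae

Let $\mathcal E_{\rm SN}$ be the energy that leaves an average core-collapse supernova in parents of 20 MeV to 1 GeV. Let $\bar E$ be their energy-weighted mean energy. We assume $\bar E\le200$ MeV, as appropriate for core temperatures of a few tens of MeV.

Decays inside the star are negligible for any useful messenger. A decay length above 1 kpc at 10 TeV implies one above $6\times10^{15}$ cm at a momentum of 20 MeV.

Consider a parent emitted with energy $E$ at redshift $z\ge0.5$, which is at least $t_1=5.0$ Gyr ago. Its energy only decreases afterwards, so it has decayed by now with probability at least

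$$
1-e^{-\kappa t_1/E}\ge\frac{\kappa t_1}{E+\kappa t_1}.
\tag{7}
$$

A massive particle loses energy to the expansion no faster than a photon does. Its decay photons therefore carry, today, a mean energy of at least $bE/(1+z)$, whenever the decay occurred.

The right side of Eq. (7) is convex in $E$. Jensen's inequality then bounds the present photon energy density from below, for any emission spectrum:

$$
\rho_\gamma\ge n_{\rm eff}\,b\,\mathcal E_{\rm SN}\frac{y}{1+y},\qquad
y=\frac{\kappa t_1}{\bar E},\qquad
n_{\rm eff}=\int_{0.5}^{2.5}\frac{R(z)\,dz}{(1+z)^2H(z)} .
\tag{8}
$$

For the comoving core-collapse rate we use [18]

$$
R(z)=\frac{R_0\,(1+z)^{2.7}}{1+[(1+z)/2.9]^{5.6}},\qquad R_0=1.02\times10^{-4}\ {\rm Mpc^{-3}\,yr^{-1}}.
$$

In units of $R_0/H_0$, the integrand at $z=0.5,1,1.5,2,2.5$ is 0.990, 0.820, 0.570, 0.329 and 0.169. Simpson's rule gives $n_{\rm eff}=1.15\,R_0/H_0=5.6\times10^{-68}\ {\rm cm^{-3}}$.

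The measured extragalactic intensity at photon energies $\omega$ from 1 MeV to 1 GeV is approximately [19]

$$
\omega^2\frac{dI}{d\omega}=2.8\times10^{-3}\left(\frac{\omega}{5\ {\rm MeV}}\right)^{-0.2}{\rm MeV\,cm^{-2}\,s^{-1}\,sr^{-1}}.
$$

Integrating over this band gives $\rho_{\rm obs}=9.7\times10^{-18}\ {\rm erg\,cm^{-3}}$.

We assume that at least 90% of the decay photon energy arrives inside the band. For a decay to two massless particles this is automatic. A 20 MeV parent at $z=2.5$, the worst case, puts less than 5% of it below 1 MeV. Allowing the decays to supply the whole background, we find

$$
b\,\mathcal E_{\rm SN}\,\frac{y}{1+y}\le\frac{\rho_{\rm obs}}{0.9\,n_{\rm eff}}\le\mathcal E_1\equiv2\times10^{50}\ {\rm erg}.
\tag{9}
$$

The constant $\mathcal E_1$ inherits the uncertainty of the supernova rate, roughly a factor of two.

### C. Eliminating the lifetime

The same $\kappa$ enters Eqs. (5) and (9):

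$$
\frac{2\kappa d}{E_0}=\epsilon y,\qquad \epsilon=\frac{2d\bar E}{t_1E_0}\le1.42\times10^{-5}.
$$

The parameter $\epsilon$ is small because particles from supernovae are far less boosted than those from the burst. With $r=\mathcal E_1/\mathcal E_{\rm SN}$, the two bounds read

$$
N_\gamma\le\frac{\mathcal E_{\rm GRB}}{\mathcal E_0}\,b\min(1,\epsilon y),\qquad by\le r(1+y).
$$

For every $y>0$,

$$
b\min(1,\epsilon y)\le r\,(1+1/y)\min(1,\epsilon y)\le r(1+\epsilon).
$$

If in addition $b\ge2r$, then $by\le r+by/2$. In that case $by\le2r$, and so $b\min(1,\epsilon y)\le2\epsilon r$. Inserting the constants gives our main result:

$$
\boxed{\;N_\gamma\le300\,\frac{\mathcal E_{\rm GRB}}{\mathcal E_{\rm SN}}\quad\text{for all }b\text{ and }\kappa,\;}
\tag{10}
$$

$$
\boxed{\;N_\gamma\le\frac1{120}\,\frac{\mathcal E_{\rm GRB}}{\mathcal E_{\rm SN}}\quad\text{if }\ b\,\mathcal E_{\rm SN}\ge4\times10^{50}\ {\rm erg}.\;}
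\tag{11}
$$

If one small coupling controls production in both sources, it cancels from the ratio as well.

**Energy cost.** Under Eq. (11), one expected photon requires at least $4.8\times10^{52}$ erg from the burst. A particle that carries $10^{52}$ erg out of a supernova requires more than $10^{54}$ erg.

For comparison, IceCube limits the muon neutrino fluence to $E^2dN/dE<3.9\times10^{-2}\ {\rm GeV\,cm^{-2}}$ for an $E^{-2}$ spectrum [20]. For three flavors between 10 TeV and 1 PeV, this is $4.6\times10^{52}$ erg. The burst would thus have to emit more energy in the new particle than it is allowed to emit in such neutrinos.

**Heavy neutrinos.** For a polarized spin-1/2 parent, the photons follow $1+a\cos\vartheta$ in the rest frame, with $|a|\le1$. Their mean energy in the laboratory then lies between $2bE/3$ and $4bE/3$. The derivation goes through with $\mathcal E_0\to3\mathcal E_0/4$ and $\mathcal E_1\to3\mathcal E_1/2$. Equations (10) and (11) weaken by a factor of two, and the threshold becomes $6\times10^{50}$ erg.

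**Comparison with SN 1987A.** A photon of energy $\omega$ from a decay at proper time $t_*$ near a supernova arrives with delay $mt_*/2\omega$ [21]. The fraction arriving within a time $t_{\rm obs}$ is therefore at most $2\omega\Gamma t_{\rm obs}/m$. Summing over photons, the fluence at distance $D$ is at most

$$
F_{87}=\frac{2t_{\rm obs}\,b\kappa}{m^2}\,\frac{\mathcal E_{\rm SN}}{4\pi D^2}.
\tag{12}
$$

The Solar Maximum Mission (SMM) limit is $1.78\ {\rm cm^{-2}}$ at 25–100 MeV, for $t_{\rm obs}=223$ s and $D=51.4$ kpc [21]. It can at best give $b\kappa\,\mathcal E_{\rm SN}\le1.3\times10^{45}\,m^2\ {\rm s^{-1}}$.

In the regime of Eq. (11), the inequality $by\le2r$ gives $b\kappa\,\mathcal E_{\rm SN}\le3.2\times10^{41}\ {\rm MeV^2\,s^{-1}}$. This is stronger by a factor $4\times10^3\,(m/{\rm MeV})^2$. The SN 1987A argument of Ref. [5] remains the better one below about 16 keV. It can also improve on Eq. (10) for light particles with very small $b$.

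**The Carpet-3 event.** We repeat the derivation with $E_0=260$ TeV and the geometric area $A=1.6\times10^6\ {\rm cm^2}$ [2]. The mean free path on the microwave background is about 110 kpc at this energy, so we take $\tau_0=4000$ for photons between 260 TeV and a few PeV. Equation (4) then gives $P<10^{-4}$, and

$$
N_\gamma^{\rm Carpet}\le\frac{b\,\mathcal E_{\rm GRB}}{1.4\times10^{56}\ {\rm erg}} .
\tag{13}
$$

This uses no supernova input. The coefficient in Eq. (11) scales as $A/(\tau_0E_0^2)$. Under the same condition as there, $N_\gamma^{\rm Carpet}\le2\times10^{-12}\,\mathcal E_{\rm GRB}/\mathcal E_{\rm SN}$.

## IV. Bounds on the scalar mass and mixing

We now take $S$ to interact only through Higgs mixing, as in Ref. [7]. Three inputs are needed.

**Kaon decays.** NA62 limits ${\rm BR}(K^+\to\pi^+S)$ to below $10^{-10}$ for a light, long-lived scalar [22]. The predicted value is about $2\times10^{-3}\sin^2\theta$ [23]. We therefore use $\sin\theta\le3\times10^{-4}$ for $m_S<2m_e$.

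**Supernova emission.** Let $\theta_c$ be the smallest angle at which the scalar luminosity reaches the cooling limit of $3\times10^{52}\ {\rm erg\,s^{-1}}$. For $m_S<2m_e$, published calculations place $\sin\theta_c$ between about $10^{-7}$ and $10^{-6}$ [11–13]. For these masses we adopt

$$
\mathcal E_{\rm SN}\ge\min\!\left[\,3\times10^{52}\,\frac{\sin^2\theta}{\sin^2\theta_c},\ \ 4\times10^{50}\right]{\rm erg}
\qquad(\sin\theta\le3\times10^{-4}).
\tag{14}
$$

The first entry is one second of free-streaming emission. The second says that trapping does not reduce the output below about 1% of the cooling value.

Equation (14) is an astrophysical input, and the following estimate shows its margin in the trapped regime. At $\theta_c$ the luminosity is about $3\times10^{-3}$ of the blackbody value for a core of radius 10 km and temperature 35 MeV. This ratio measures the optical depth of the core, which is then at most about $3\times10^4$ at the kaon limit.

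Absorption scales as the density squared [13], so $S$ decouples at $\rho\gtrsim10^{12}\ {\rm g\,cm^{-3}}$, no further out than the neutrinos. Even a sphere of radius 15 km and temperature 5 MeV radiates $9\times10^{51}\ {\rm erg\,s^{-1}}$ in scalars, 40% of it above 20 MeV.

**Production in the burst.** Every production rate carries a factor $\sin^2\theta$. We write

$$
\mathcal E_{\rm GRB}=\eta\,W\sin^2\theta ,
\tag{15}
$$

where $W$ is the isotropic energy given to accelerated particles and $\eta$ is an efficiency.

One expects $\eta\ll1$. The nucleon coupling is about $10^{-3}\sin\theta$, and the kaon branching ratios are below $10^{-2}\sin^2\theta$. Bottom hadrons reach a few times $\sin^2\theta$ [23], but they carry very little of the energy. We keep $\eta W$ explicit, so the result does not rely on this expectation.

### A. Photon yield

Four cases cover the parameter space up to 10 GeV.

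1. **$m_S<1$ MeV and $\mathcal E_{\rm SN}\ge4\times10^{50}$ erg.** Here $b=1$, so Eq. (11) applies. With the kaon limit,
$$N_\gamma\le\frac{9\times10^{-8}\,\eta W}{4.8\times10^{52}\ {\rm erg}}<\frac{2\times10^{-60}\,\eta W}{\rm erg}.$$

2. **$m_S<1$ MeV and $\mathcal E_{\rm SN}<4\times10^{50}$ erg.** Equation (14) forces $\sin^2\theta<0.014\sin^2\theta_c$. For $\sin\theta_c\le10^{-6}$, Eq. (5) gives
$$N_\gamma\le\frac{1.4\times10^{-14}\,\eta W}{6.8\times10^{47}\ {\rm erg}}<\frac{3\times10^{-62}\,\eta W}{\rm erg}.$$

3. **$1\ {\rm MeV}\le m_S\le1.1$ MeV.** Equation (2) gives $\kappa d\ge5.1\times10^{13}\sin^2\theta$ erg, and $n_\gamma\le2$. The mixing cancels between Eqs. (6) and (15), leaving
$$\Delta N_\gamma<\frac{8\times10^{-60}\,\eta W}{\rm erg}.$$

4. **$1.1\ {\rm MeV}<m_S\le10$ GeV.** The lower bound on $\kappa$ is $2.6\times10^4$ times larger than in case 3. Allowing $n_\gamma=100$ for hadronic decays, Eq. (6) gives
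$$\Delta N_\gamma<\frac{2\times10^{-62}\,\eta W}{\rm erg}.$$

Cases 3 and 4 use neither the supernova nor the kaon input. Since $\Delta N_\gamma\le N_\gamma$, we conclude that for every allowed mixing, every source spectrum and every $m_S\le10$ GeV,

$$
\boxed{\;\Delta N_\gamma<\frac{\eta W}{10^{59}\ {\rm erg}}\;}
\tag{16}
$$

With $\eta=1$ and $W=10^{56}$ erg, ten times the observed isotropic energy, the scalar adds fewer than $10^{-3}$ photons above 10 TeV. Equation (16) would still hold if $\sin\theta_c$ were as large as $2\times10^{-5}$. It is therefore insensitive to the differences between the published emission rates.

### B. Limit on the mixing

Equation (9) also constrains the model without any reference to the burst. Take $m_S<2m_e$ and $\sin\theta\ge5\times10^{-9}({\rm MeV}/m_S)^2$. Equation (2) then gives $y\ge11$, so Eq. (9) requires $\mathcal E_{\rm SN}\le2.2\times10^{50}$ erg. Comparing with Eq. (14),

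$$
\sin\theta\le\max\!\left[\,\xi\sin\theta_c,\ \ 5\times10^{-9}\left(\frac{\rm MeV}{m_S}\right)^{2}\right],\qquad \xi=0.09 .
\tag{17}
$$

This version uses only the total energy of the background. Caputo, Raffelt and Vitagliano [10] compared spectra for quasi-thermal bosons that have decayed by the present time. They found that at most $10^{-4}$ of $3\times10^{53}$ erg per supernova may appear as $\gamma$-rays. Almost all scalars have decayed when $y\ge11$, so for quasi-thermal emission their result sharpens Eq. (17) to $\xi\simeq0.03$. We use this value in the comparisons below.

- **Supernova cooling.** For $0.7\ {\rm MeV}\le m_S<2m_e$, Eq. (17) lies 10–30 times below $\sin\theta_c$.
- **Neutron-star cooling.** This reaches $\sin\theta\simeq6\times10^{-11}$ at low mass, but its advantage over supernova cooling ends near 0.7 MeV [15].
- **Positrons and low-energy supernovae.** The decay limits of Ref. [13] apply to $m_S>2m_e$.
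- **SN 1987A $\gamma$-rays.** Yu et al. [14] applied the SMM data to this scalar. We compare the two methods at equal emission, using the first entry of Eq. (14). On the boundary of Eq. (17), with $0.5\ {\rm MeV}\le m_S<2m_e$ and $10^{-7}\le\sin\theta_c\le10^{-6}$, Eq. (12) gives $F_{87}<0.07\ {\rm cm^{-2}}$. This is 25 times below the SMM limit. Since $F_{87}\propto\sin^4\theta$, the diffuse limit on $\sin\theta$ is at least twice as strong.

To our knowledge, Eq. (17) is thus the strongest stellar limit between 0.7 MeV and $2m_e$. Cosmological limits also cover this range, but they depend on the early thermal history [17].

The region giving 50 or more events in Ref. [7] starts at $\sin\theta\simeq1.6\times10^{-8}({\rm MeV}/m_S)^2$. Equation (17) excludes its large-mixing window. It excludes the whole region below $2m_e$ if $\sin\theta_c\lesssim4\times10^{-7}$. Any corner left by a larger $\theta_c$ is still subject to Eq. (16).

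## V. Conclusion

A particle that decays over hundreds of megaparsecs at 10 TeV decays far sooner when a supernova emits it at 100 MeV. The diffuse MeV background therefore limits the number of photons it can deliver from GRB 221009A. Equations (10) and (11) express this limit for any lifetime and any spectrum at the burst.

For the Higgs-mixed scalar, one additional photon above 10 TeV would require $\eta W>10^{59}$ erg, about $10^4$ times the observed isotropic energy. Given the supernova input of Eq. (14), this scalar cannot explain the LHAASO event. The same argument gives a new limit on its mixing just below the electron-pair threshold.

We have not excluded every decaying particle. One with $b\,\mathcal E_{\rm SN}<4\times10^{50}$ erg escapes Eq. (11). It could be too heavy for supernovae, decay almost always invisibly, or be made by a process that is inefficient there. Such a model must still satisfy Eqs. (5) and (10). It needs at least $6.8\times10^{47}\,{\rm erg}/b$ per expected LHAASO photon, and $1.4\times10^{56}\,{\rm erg}/b$ per expected Carpet-3 photon.
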